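# Third Law and Degenerate Thermodynamics of Fermi Gases in the Unitarity Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the thermal pressure of an unpolarized Fermi gas. It holds at any scattering length, is uniform in the interaction range, and assumes nothing about the phase. At unitarity it implies that Ho's universal function obeys $1\le\xi^{3/2}\mathcal G_0(x)\le 1+x^2(35\ln^2x+c)$, where $x=k_BT/\mu\le1/2$, $\xi$ is the Bertsch parameter and $c$ is a constant. The gas therefore obeys the third law, with an entropy per particle at most of order $(T/T_F)\ln^2(T_F/T)$. The proof uses a new inequality that bounds thermal excitation by number fluctuations in any attractive Hubbard model.

---

A Fermi gas at a Feshbach resonance has no length scale associated with its interaction. From this Universality Hypothesis, Ho [1] obtained the pressure in the form

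$$P(T,\mu)=\tfrac25\,\mu\,n_f(\mu)\,\mathcal G_0(x),\qquad x=T/\mu, \tag{1}$$

where $n_f(\mu)=\mu^{3/2}/3\pi^2$ in units $\hbar=2M=k_B=1$. To describe the degenerate normal gas by a few numbers, he expanded $\mathcal G_0$ in powers of $x$ and used the third law to drop the linear term. Neither step follows from scale invariance. Eq. (1) allows a residual entropy, as in some theories of strongly correlated fermions [2], or an entropy that vanishes as an arbitrarily small power of $T$. Uniqueness of the ground state in a finite box [3] does not settle the matter, since the thermodynamic limit must be taken first [4].

The function $\mathcal G_0$ has since been measured [5,6] and simulated [7], and a low energy theory exists once superfluidity is assumed [8]. Much less has been proved. Rigorous expansions of the pressure concern dilute repulsive gases [9]. At unitarity, stability was established for one impurity by Moser and Seiringer [10], and recently for all particle numbers by Goto [11], who also obtained the thermodynamic limit of the ground state energy. At $T>0$, the pressure is known to be at least that of the ideal gas [5] and at least its own value at $T=0$ [12]. We know of no upper bound on $\mathcal G_0(x)-\mathcal G_0(0)$ better than the $O(x)$ given by convexity, which permits a residual entropy.

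We obtain the following results. **(A)** In any attractive Hubbard model, the thermal pressure integrated over a range of $\mu$ exceeds the Sommerfeld order $T^2$ by at most two logarithms. **(B)** A bound of this kind survives the zero range limit at every scattering length. **(C)** At unitarity, with $\mathcal G_0(0)=\xi^{-3/2}$,

$$1\le \xi^{3/2}\mathcal G_0(x)\le 1+x^2\left(35\ln^2x+c\right),\qquad 0<x\le\tfrac12 . \tag{2}$$

**(D)** The third law holds, and $\xi$ alone fixes the density, energy and first sound velocity up to relative errors $O(x^2\ln^2x)$. Throughout, $c$ denotes absolute constants that may change from line to line.

To state (B), we use the standard lattice definition of the gas [7,12]:

$$H=\sum_{ij\sigma}h_{ij}\psi^\dagger_{i\sigma}\psi_{j\sigma}-U\sum_i\Delta_i^\dagger\Delta_i,\qquad \Delta_i=\psi_{i\downarrow}\psi_{i\uparrow}. \tag{3}$$

The periodic cubic lattice has $L$ sites, spacing $b$ and volume $V=Lb^3$. The dispersion of $h$ is $\epsilon_k=2b^{-2}\sum_{l=1}^3(1-\cos k_lb)$. The scattering length $a$ is given by $(Ub^3)^{-1}=\int_k(2\epsilon_k)^{-1}-(8\pi a)^{-1}$, where $\int_k$ means $\int d^3k/(2\pi)^3$ over the Brillouin zone. We write $Z=\mathrm{Tr}\,e^{-(H-\mu N)/T}$ and $P=(T/V)\ln Z$, so that $-VP(0,\mu)$ is the lowest eigenvalue of $H-\mu N$.

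**Theorem.** *Let $E>0$ satisfy $Eb^2\le1/64$ and $1/a\le\sqrt E/4$. For $|\mu|\le E$ and $0<T\le E/2$, in the limit $V\to\infty$,*

$$\int_{-E}^{\mu}d\mu'\,(\mu-\mu')\,[P(T,\mu')-P(0,\mu')]\le T^2\left[4P(0,\mu)\ln^2\frac ET+cE^{5/2}\right]. \tag{4}$$

The Theorem is unconditional. The Universality Hypothesis enters only in Section V, where Eq. (4) is rewritten as (C) and (D).

**I. Zeros in the presence of pair sources:** Sections I to III apply to Eq. (3) on any finite set of sites, with any real symmetric $h$ and any $U\ge0$. Let $\Theta=\sum\theta_{ij}\psi^\dagger_{i\sigma}\psi_{j\sigma}$, with $\theta$ real and symmetric, and let $Q=\sum_i\Delta_i$. For $\tau>0$ and complex $X,g,Y$, define

$$\mathcal A=e^{-\Theta/2}e^{-\tau(H-\mu N)}e^{-\Theta/2},\qquad \mathcal B=e^{XQ^\dagger}g^Ne^{YQ},\qquad S=\begin{pmatrix}X&g\\ g&-Y\end{pmatrix}. \tag{5}$$

Primes will denote a second set of parameters. We need a variant of the fermionic Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [13]. As in their work, the proof uses an indefinite quadratic form. The interaction is added by a contraction of the Asano and Lieb–Sokal type [14].

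**Lemma 1.** *If $g,g'\ne0$ and the matrices $\mathrm{Im}\,S$, $\mathrm{Im}\,S'$ are positive definite, then $\mathrm{Tr}(\mathcal{BA})\neq0$ and $\mathrm{Tr}(\mathcal{BAB'A})\ne0$.*

*Proof.* A Trotter approximant of $\mathcal A$ is a product of exponentials of real, spin independent one-body operators and of vertices $1+u\Delta_i^\dagger\Delta_i$ with $u>0$. First replace each vertex by $(1+\alpha\Delta_i^\dagger)(1+\gamma\Delta_i)$, with its own variables satisfying $\mathrm{Im}\,\alpha\ge0\ge\mathrm{Im}\,\gamma$.

In the Nambu variables $(\psi_\uparrow,\psi_\downarrow^\dagger)$, each factor is a nonzero constant times the second quantization of an invertible map on vectors $(p,q)\in\mathbb C^L\oplus\mathbb C^L$. The trace is thus a nonzero multiple of $\det(1+R)$, where $R$ is the product of these maps. We follow $J=\mathrm{Im}\,q^\dagger p$ through the product.

A real one-body factor acts as $(p,q)\to(e^mp,e^{-m^T}q)$ with $m$ real, and preserves $J$. The vertex factors act as $p_i\to p_i+\alpha q_i$ and $q_i\to q_i+\gamma p_i$, and cannot decrease $J$. The factor $\mathcal B$ maps $(p,q)$ to $(\tilde p,\tilde q)$, where $\tilde p=X\tilde q+gp$ and $q=g\tilde q-Yp$. It changes $J$ by $v^\dagger(\mathrm{Im}\,S)v$ with $v=(\tilde q,p)$, which is positive unless $p=q=0$. Hence $R$ strictly increases $J$ on nonzero vectors and cannot have the eigenvalue $-1$. The trace is nonzero.

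We now restore the vertices one at a time. With all other variables fixed, the trace is $f=f_0+\alpha f_1+\gamma f_2+\alpha\gamma f_3$. It has no zeros for $\mathrm{Im}\,\alpha\ge0\ge\mathrm{Im}\,\gamma$, so in particular $f_0\ne0$. The true vertex gives $f_0+uf_3$. If this vanished, $f$ would have a forbidden zero:

- If $f_1f_2\neq0$, take $\alpha^2=-uf_2/f_1$ with $\mathrm{Im}\,\alpha\ge0$, and $\gamma=u/\alpha$.
- If $f_1=0$, take $\gamma=-i\eta$ and $\alpha=u/\gamma+uf_2/f_0$, with $\eta>0$ small.
- If $f_2=0$, take $\alpha=i\eta$ and $\gamma=u/\alpha+uf_1/f_0$.

The claim thus holds for every Trotter approximant. The limiting traces are polynomials in the parameters, and they are positive at $\mathcal B=\mathcal B'=1$. The domain in the Lemma is open and connected, so Hurwitz's theorem completes the proof. ∎

Now take real $S,S'$ with $g,g'\neq0$ and $\mathrm{Tr}(\mathcal{BAB'A})>0$. For real symmetric $2\times2$ matrices $D,D'$, let $f(z,z')$ be this trace evaluated at $S+zD$ and $S'+z'D'$. The bilinear form $\mathcal C(D,D')=\partial_z\partial_{z'}\ln f(0,0)$ obeys the Rayleigh inequality for stable polynomials [15],

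$$\mathcal C(D,D')\le0\qquad\text{for } D,D'\ge0. \tag{6}$$

Indeed, for $D,D'>0$ and small $z'$ with $\mathrm{Im}\,z'>0$, Lemma 1 puts all zeros $z_j$ of $f(\cdot,z')$ in the closed lower half plane. Then $\partial_z\ln f(0,z')=-\sum_j1/z_j$ has a nonpositive imaginary part. It is real for real $z'$, so its derivative at $z'=0$ is nonpositive. Semidefinite $D,D'$ follow by continuity.

**II. Thermal pressure and number fluctuations:** For free fermions, entropy is determined by the statistics of particle number [16]. Here we derive an inequality in the same spirit for interacting fermions. The idea is to cut the imaginary time circle gradually at two opposite points, and to bound the correlation between the cuts by Eq. (6).

Set $\tau=1/(2T)$. For $0\le\varphi\le\pi/2$, let $\mathcal B_\varphi$ have $X=Y=\sin\varphi$ and $g=\cos\varphi$. It is a product over sites. On each site it equals $\cos\varphi$ on the singly occupied states, and $\left(\begin{smallmatrix}1&\sin\varphi\\ \sin\varphi&1\end{smallmatrix}\right)$ on the empty and doubly occupied states. Thus $\mathcal B_\varphi$ is positive definite for $\varphi<\pi/2$, and

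$$\mathcal B_0=1,\qquad \mathcal B_{\pi/2}=|\Psi\rangle\langle\Psi|,\qquad |\Psi\rangle=e^{Q^\dagger}|0\rangle .$$

The function $F(\varphi,\varphi';\mu)=\ln\mathrm{Tr}(\mathcal B_\varphi\mathcal A\mathcal B_{\varphi'}\mathcal A)$ is therefore real and smooth. Our central inequality is

$$\sin\varphi\,\sin\varphi'\;\partial_\varphi\partial_{\varphi'}F\le T^2\,\partial_\mu^2F. \tag{7}$$

To prove it, note that $\dot S=dS/d\varphi$ has eigenvalues $\pm1$, so $1\pm\dot S\ge0$. Adding Eq. (6) for $(1+\dot S,1+\dot S')$ and for $(1-\dot S,1-\dot S')$ gives

$$\partial_\varphi\partial_{\varphi'}F=\mathcal C(\dot S,\dot S')\le-\mathcal C(1,1). \tag{8}$$

Number conservation fixes the right side. Conjugating $\mathcal B$ by $e^{\lambda N/2}$ sends $(X,Y)$ to $(e^\lambda X,e^{-\lambda}Y)$. At $\lambda=0$, $dS/d\lambda$ is then $\sin\varphi$ times the unit matrix. The same exponentials can instead be absorbed into the two factors $\mathcal A$, whose chemical potentials become $\mu\mp T(\lambda-\lambda')$. With $\Phi(\mu_1,\mu_2)=\ln\mathrm{Tr}(\mathcal B_\varphi\mathcal A_{\mu_1}\mathcal B_{\varphi'}\mathcal A_{\mu_2})$, we find at $\mu_1=\mu_2=\mu$

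$$0\le-\sin\varphi\sin\varphi'\,\mathcal C(1,1)=T^2(\partial_1-\partial_2)^2\Phi\le T^2(\partial_1+\partial_2)^2\Phi=T^2\partial_\mu^2F. \tag{9}$$

The last inequality says $\partial_1\partial_2\Phi\ge0$. This is the Cauchy–Schwarz inequality, because $e^\Phi$ is the Hilbert–Schmidt inner product of $\mathcal B_\varphi^{1/2}\mathcal A_{\mu_1}\mathcal B_{\varphi'}^{1/2}$ and $\mathcal B_\varphi^{1/2}\mathcal A_{\mu_2}\mathcal B_{\varphi'}^{1/2}$. Eqs. (8) and (9) prove Eq. (7).

Eq. (9) also shows that $F$ is convex in $\mu$. As $\mu\to-\infty$ only the vacuum contributes, and $F\to0$. Hence $F\ge0$ and $\partial_\mu F\ge0$.

Fix $0<t<1$, and put $\varphi_*=2\arctan t$ and $\mathcal B_*=\mathcal B_{\varphi_*}$. Let

$$\ell=\int_{\varphi_*}^{\pi/2}\frac{d\varphi}{\sin\varphi}=\ln\frac1t,\qquad \bar F(\mu)=\frac1{\ell^2}\int_{\varphi_*}^{\pi/2}\!\!\int_{\varphi_*}^{\pi/2}\frac{F\,d\varphi\,d\varphi'}{\sin\varphi\sin\varphi'} .$$

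Dividing Eq. (7) by the sines and integrating over this square gives

$$\ln\mathrm{Tr}(\mathcal B_*\mathcal A\mathcal B_*\mathcal A)\le2\ln\frac{\langle\Psi|\mathcal A\mathcal B_*\mathcal A|\Psi\rangle}{\langle\Psi|\mathcal A|\Psi\rangle}+T^2\ell^2\bar F''. \tag{10}$$

The ratio is at most $\|\mathcal A^{1/2}\mathcal B_*\mathcal A^{1/2}\|$. This norm is the spectral radius of $e^{-\tau(H-\mu N)}\tilde{\mathcal B}_*$, where $\tilde{\mathcal B}=e^{-\Theta/2}\mathcal Be^{-\Theta/2}$. The ratio is therefore at most $e^{\tau VP(0,\mu)}\|\tilde{\mathcal B}_*\|$.

On the left of Eq. (10), split $\mathcal B_*$ into parts $\mathcal B^{(j)}$ that change $N$ by $2j$. The trace becomes $\sum_j\mathrm{Tr}(\mathcal B^{(j)}\mathcal A\mathcal B^{(j)\dagger}\mathcal A)$, a sum of nonnegative terms. We keep $j=0$ and use

$$\mathcal B^{(0)}=\sum_m\frac{X^{2m}}{(m!)^2}\,Q^{\dagger m}g^NQ^m\ge g^N .$$

Let $\rho$ be the Gibbs state, $\langle\cdot\rangle$ its average, and $O=\Theta-N\ln\cos\varphi_*$. Then

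$$\mathrm{Tr}(\mathcal B_*\mathcal A\mathcal B_*\mathcal A)\ge Z\,\mathrm{Tr}(e^{-O}\rho^{1/2}e^{-O}\rho^{1/2})\ge Ze^{-2\langle O\rangle}.$$

The last step is Jensen's inequality for the probabilities $|(\rho^{1/2})_{mn}|^2$ in an eigenbasis of $O$. Altogether,

$$\frac VT\,[P(T,\mu)-P(0,\mu)]\le T^2\ell^2\bar F''(\mu)+2\langle\Theta\rangle-2\langle N\rangle\ln\cos\varphi_*+2\ln\|\tilde{\mathcal B}_*\|. \tag{11}$$

**III. Lattice gas at arbitrary attraction:** Take $\Theta=0$ and $V=L$, so that $P$ is the pressure per site. We have $\langle N\rangle\le2L$ and $\|\mathcal B_*\|=(1+\sin\varphi_*)^L$. For $t\le1/2$, the last two terms of Eq. (11) add up to at most $2L\ln[(1+t^2)/(1-t)^2]\le7tL$. Also $0\le\bar F'\le2L/T$, since $F$ is convex and grows as $2L\mu/T$ at large $\mu$.

Integrate Eq. (11) over any interval $I$ of length $W\ge2T$, with $t=T/W$. This gives (A):

$$\int_Id\mu\,[P(T,\mu)-P(0,\mu)]\le T^2\left[2\ln^2(W/T)+7\right]. \tag{12}$$

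The bound is independent of the lattice, the hopping, the external potential and $U$. For $U=0$, the integral over all $\mu$ equals $\pi^2T^2/3$, so the power of $T$ is optimal.

**IV. Fermi gas near resonance:** The errors in Section III scale with the number of sites, which diverges as $b\to0$. We remove this divergence by a soft cutoff at a momentum $K$. From now on, $\Theta$ has the dispersion $\theta_k=\ln(1+\epsilon_k/K^2)$. Its average is controlled by the following refinement of the lattice stability bound of Ref. [11].

**Lemma 2.** *Let $K>0$, $0<w\le\pi^2/b^2$ and $1/a\le\sqrt w/4$. For all sufficiently large $V$,*

$$H\ge\kappa\,\Theta-wN,\qquad \kappa=K\sqrt w/64. \tag{13}$$

*Proof.* The operator $H'=H+wN-\kappa\Theta$ has the form (3), with dispersion $\omega=\epsilon+w-\kappa\theta$. Since $\theta\le\sqrt\epsilon/K$, we have $\omega\ge(\epsilon+w)/2$, and hence

$$\frac1\omega\le\frac1\epsilon-\frac{w}{\epsilon(\epsilon+w)}+\frac{2\kappa\theta}{\epsilon^2}.$$

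We integrate this using $4k^2/\pi^2\le\epsilon_k\le k^2$. The ball $k^2\le w$ gives $\int_kw/[\epsilon(\epsilon+w)]\ge\sqrt w/(8\pi)$. The identity $\int_0^\infty y^{-2}\ln(1+y^2)\,dy=\pi$ gives $\int_k\theta/\epsilon^2\le\pi^2/(16K)$. As $\pi^3<32$,

$$\int_k\frac1\omega<\int_k\frac1\epsilon-\frac{\sqrt w}{16\pi}\le\frac{2}{Ub^3}.$$

For large $V$ and every total momentum $q$, it follows that

$$\frac UL\sum_k\frac1{\omega_k+\omega_{q-k}}\le\frac UL\sum_k\frac1{2\omega_k}\le1 .$$

The interaction has rank one at fixed $q$, so $H'\ge0$ for one particle of each spin.

To reach all particle numbers, apply Lemma 1 to $\mathrm{Tr}(\mathcal Be^{-\tau H'})$ and let $g\to0$ through real values. The limit is

$$\langle0|e^{YQ}e^{-\tau H'}e^{XQ^\dagger}|0\rangle=1+a_1XY+a_2(XY)^2+\cdots .$$

By Hurwitz's theorem it has no zeros for $\mathrm{Im}\,X>0>\mathrm{Im}\,Y$. As a polynomial in $XY$, it thus has only negative zeros, and equals $\prod_j(1+r_jXY)$ with $r_j>0$. Consequently $\langle\Psi|e^{-\tau H'}|\Psi\rangle\le e^{a_1}\le e^L$, where $a_1\le L$ by the two-body bound.

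Finally, use the auxiliary field identity

$$1+u\,n_{i\uparrow}n_{i\downarrow}=\tfrac12\sum_\pm(1\pm\sqrt u\,n_{i\uparrow})(1\pm\sqrt u\,n_{i\downarrow}). \tag{14}$$

It makes each Trotter approximant of $e^{-\tau H'}$ an average of operators that propagate both spins by the same real matrix $R$. If $R$ has singular values $\sigma_j$, such an operator has norm $\prod_j\max(1,\sigma_j^2)$. This is at most $\det(1+RR^T)$, which is its expectation in $\Psi$. Hence $\|e^{-\tau H'}\|\le e^L$ for all $\tau$, and $H'\ge0$. ∎

We now prove the Theorem, keeping $V$ finite but large. Lemma 2 with $K^2=w=512E$ gives

$$P(4E,4E)\le\frac{8E}{V}\sum_k\ln\left[1+e^{129}\Big(1+\frac{\epsilon_k}{512E}\Big)^{-2}\right]\le cE^{5/2}. \tag{15}$$

The pressure is nonnegative, and it is increasing and convex in each of $T$ and $\mu$. For $T\le E$ and $\mu\le3E$, the number, entropy and energy densities therefore obey

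$$n,\ s\le cE^{3/2},\qquad \langle H\rangle/V=Ts+\mu n-P\le cE^{5/2}. \tag{16}$$

Next we bound the norm of $e^{-\tau\delta N/2}\tilde{\mathcal B}_\varphi e^{-\tau\delta N/2}$ for $\delta\ge0$. This operator factorizes over the mode pairs $(k\uparrow,-k\downarrow)$. Put $\zeta=e^{-\theta_k-\tau\delta}$ and $X=\sin\varphi$. Each factor equals $\zeta\cos\varphi\le1$ on the singly occupied states, and $\left(\begin{smallmatrix}1&X\zeta\\ X\zeta&\zeta^2\end{smallmatrix}\right)$ on the other two. Its largest eigenvalue $1+\eta$ satisfies $\eta(1+\eta-\zeta^2)=X^2\zeta^2$. Thus $\eta$ is continuous in $k$, increases with $X$, and is at most $X^2e^{-\delta/T}/(e^{2\theta_k}-1)$. Since $\int_k(e^{2\theta_k}-1)^{-1}\le cK^3$,

$$\ln\|e^{-\tau\delta N/2}\tilde{\mathcal B}_\varphi e^{-\tau\delta N/2}\|\le cVK^3e^{-\delta/T}\sin^2\varphi. \tag{17}$$

With $y=T/E$, we choose

$$K=\sqrt E/y,\qquad t=y^2,\qquad \ell=2\ln(1/y).$$

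For $|\mu'|\le E$, each of the last three terms of Eq. (11) is then at most $cyE^{3/2}V$. For $\langle\Theta\rangle$, use Eq. (13) with $w=E$ and Eq. (16). For the next term, use Eq. (16) and $-\ln\cos\varphi_*\le3y^4$. For the last, use Eq. (17) with $\delta=0$ and $\sin\varphi_*\le2y^2$. Writing $\Pi=T\bar F/V$, we obtain

$$P(T,\mu')-P(0,\mu')\le T^2\ell^2\,\Pi''(\mu')+cT^2E^{1/2}. \tag{18}$$

Since $\Pi$ and $\Pi'$ are nonnegative, integration by parts gives

$$\int_{-E}^\mu(\mu-\mu')\,\Pi''(\mu')\,d\mu'\le\Pi(\mu). \tag{19}$$

It remains to bound $\Pi(\mu)$. In the trace defining $F$, write $e^{-\tau(H-\mu N)}=e^{-\tau\delta N/2}e^{-\tau(H-(\mu+\delta)N)}e^{-\tau\delta N/2}$, with $\delta=3T\ln(1/y)<2E$. Hölder's inequality, Eq. (17) at $\varphi=\pi/2$, and Eq. (16) give

$$\Pi(\mu)\le P(T,\mu+\delta)+cTE^{3/2}\le P(0,\mu)+cE^{5/2}\,y\ln(1/y). \tag{20}$$

As $\ell^2y\ln(1/y)$ is bounded, Eqs. (18) to (20) yield Eq. (4). This proves the Theorem. ∎

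By convexity, the residual entropy density $s_0(\mu)=\lim_{T\to0}s(T,\mu)$ of the infinite system satisfies $Ts_0\le P(T,\mu)-P(0,\mu)$. Dividing Eq. (4) by $T$ and letting $T\to0$ shows that $s_0=0$ for almost every $\mu$ in $[-E,E]$. The bound is uniform in $b$, so this also holds for any limit of the pressure along a sequence $b\to0$. There $E$ can be arbitrarily large, and the whole BCS–BEC crossover is covered.

**V. Degenerate gas at unitarity:** Now set $1/a=0$. The Universality Hypothesis says that the pressure has a limit as $b\to0$, which takes the form (1) by dimensional analysis. As in Ref. [1], this limit defines $\mathcal G_0$. We do not prove its existence, and we assume nothing else. Eq. (15) gives $\xi>0$, and comparison with $U=0$ gives $\xi\le1$.

The function $d(x)=\mathcal G_0(x)-\mathcal G_0(0)$ is nonnegative and convex with $d(0)=0$, so $d(x)/x$ is nondecreasing. For $0<\mu'\le\mu$, Eq. (1) then implies

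$$P(T,\mu')-P(0,\mu')\ge(\mu'/\mu)^{3/2}\,[P(T,\mu)-P(0,\mu)].$$

Insert this into Eq. (4) with $E=\mu$, and drop the nonnegative contribution of $\mu'<0$. Since $\int_0^1(1-v)v^{3/2}dv=4/35$, the result is Eq. (2).

The entropy and number densities are $s=\frac25n_f\mathcal G_0'$ and $n=n_f(\mathcal G_0-\frac25x\mathcal G_0')$ [1]. Convexity gives $0\le\mathcal G_0'(x)\le d(2x)/x$ for either one-sided derivative. With $T_F=\mathcal E_F=(3\pi^2n)^{2/3}$, we conclude that as $x\to0$,

$$n=\xi^{-3/2}n_f(\mu)\,[1+O(x^2\ln^2x)],\qquad \frac sn\le\frac{56+o(1)}{\xi}\,\frac T{T_F}\ln^2\frac{T_F}{T}. \tag{21}$$

To the same relative accuracy $O(x^2\ln^2x)$, the energy per particle $3P/2n$ equals $\frac35\xi\mathcal E_F$, and the first sound velocity $u_1=(5P/3Mn)^{1/2}$ equals $(2\xi\mathcal E_F/3M)^{1/2}$. Within the local density approximation, Eq. (21) also gives the profile of a trapped gas wherever $\mu(\mathbf r)\gg T$. This establishes (D), whether the gas is normal or superfluid.

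A small splitting $\nu=\mu_\uparrow-\mu_\downarrow$ can be included. By Eq. (14), $Z$ is a limit of averages of products of two real determinants, one for each spin. The Cauchy–Schwarz inequality gives $P(T,\mu_\uparrow,\mu_\downarrow)\le\frac12[P(T,\mu_\uparrow)+P(T,\mu_\downarrow)]$, an argument due to Cohen [17]. The pressure is also even and convex in $\nu$. The two-variable scaling function of Ref. [1] thus obeys, as $x$ and $\nu/\mu$ tend to zero,

$$1\le\xi^{3/2}\mathcal G(x;\nu/\mu)\le1+[35+o(1)]\,x^2\ln^2x+\left[\tfrac{15}{32}+o(1)\right](\nu/\mu)^2. \tag{22}$$

Apart from the logarithms, these corrections have the orders postulated in Ref. [1].

The constant $c$ in Eq. (2) is very large as derived, so that bound describes the asymptotics and is not numerically useful at experimental temperatures. The logarithms may be an artifact of the method. In a superfluid one expects the smaller phonon law $d(x)\propto x^4$, which we have not proved. It cannot follow from Eq. (7) alone, since that inequality also holds for the ideal gas.

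**References**

[1] T.-L. Ho, Phys. Rev. Lett. **92**, 090402 (2004); cond-mat/0309109.

[2] J. W. Clark, M. V. Zverev and V. A. Khodel, arXiv:1203.3201.

[3] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[4] M. Aizenman and E. H. Lieb, J. Stat. Phys. **24**, 279 (1981).

[5] S. Nascimbène et al., Nature **463**, 1057 (2010); arXiv:0911.0747.

[6] M. J. H. Ku et al., Science **335**, 563 (2012).

[7] E. Burovski et al., New J. Phys. **8**, 153 (2006); cond-mat/0605350.

[8] D. T. Son and M. Wingate, Ann. Phys. **321**, 197 (2006).

[9] R. Seiringer, Commun. Math. Phys. **261**, 729 (2006).

[10] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).

[11] Y. Goto, *Stability and Thermodynamic Limit of N+M Fermion Systems with Point Interactions*, arXiv:2612.22150. The reduction of many-body stability to a two-body condition is obtained there by spin reflection positivity.

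[12] Y. Castin and F. Werner, *The Unitary Gas and its Symmetry Properties*, arXiv:1103.2851, Secs. 1.3 and 2.1.

[13] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.

[14] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[15] P. Brändén, Adv. Math. **216**, 302 (2007).

[16] I. Klich and L. Levitov, Phys. Rev. Lett. **102**, 100502 (2009).

[17] T. D. Cohen, Phys. Rev. Lett. **95**, 120403 (2005).
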